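\documentclass[a4paper, 10pt, reqno]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}

\title{String Topology for Lie Groups by Homotopy Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2009 Hepworth determined the string topology Batalin-Vilkovisky algebra of an arbitrary compact Lie group, over an arbitrary commutative ring. We give a simpler proof of his theorem, in which the circle action on the free loop space is never computed. Rotating a based loop and translating it by its own values are two lifts of the same path, and the formula for the BV-operator follows from the uniqueness of lifts up to homotopy.
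\end{abstract}

\section{Introduction}

Chas and Sullivan \cite{ChasSullivan} discovered that the free loop space $LM$ of a closed oriented manifold $M$ carries two operations on its shifted homology $\HH_\ast(LM)=H_{\ast+\dim M}(LM)$. The \emph{loop product}
\[\HH_\ast(LM)\otimes\HH_\ast(LM)\to\HH_\ast(LM)\]
concatenates two families of loops wherever their basepoints meet. The \emph{BV-operator}
\[\Delta\colon\HH_\ast(LM)\to\HH_{\ast+1}(LM)\]
moves the basepoint once around each loop of a family. The resulting structure is the \emph{string topology BV-algebra} of $M$.

After the computations of Tamanoi for complex Stiefel manifolds \cite{Tamanoi} and of Menichi for spheres \cite{MenichiSpheres}, Hepworth \cite{Hepworth} described this algebra for all compact Lie groups. His description was extended to group actions by Menichi \cite{MenichiMorphism}, and it underlies the calculations of Kupers \cite{Kupers} and the recent rigidity theorem of Mukilraj K \cite{Mukilraj}.

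Our aim is to simplify its proof. Let $G$ be a compact Lie group, not necessarily connected, with a chosen orientation, and take homology with coefficients in any commutative ring $R$. The statement has four ingredients:
\begin{enumerate}
\item \emph{The intersection ring.} This is $\HH_\ast(G)=H_{\ast+\dim G}(G)$, with the product recalled in \S\ref{DefinitionsSubsection}.

\item \emph{The Pontrjagin action.} Multiplication in $G$ makes $\HH_\ast(G)$ into a left $H_\ast(G)$-module. We write the action as juxtaposition.

\item \emph{The Hopf algebra of based loops.} By Bott's theorem \cite{Bott}, \cite[Theorem 21.7]{Milnor}, if $K$ is a simply connected compact Lie group then $H_\ast(\Omega K;\Z)$ is free and vanishes in odd degrees. The same then holds for $G$: the universal cover of its identity component has the form $K\times\R^k$, so each component of $\Omega G$ is homotopy equivalent to $\Omega K$. Hence $H_\ast(\Omega G)$ vanishes in odd degrees for every $R$, and the cross product
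\[H_\ast(\Omega G)\otimes H_\ast(Y)\to H_\ast(\Omega G\times Y)\]
is an isomorphism for every space $Y$. Concatenation gives $H_\ast(\Omega G)$ a product $a\ast b$, and the diagonal gives it a coproduct $a\mapsto\sum a_{(1)}\otimes a_{(2)}$.

\item \emph{The homology suspension.} For $a\in H_n(\Omega G)$, the class $\sigma(a)\in H_{n+1}(G)$ is the image of $[S^1]\times a$ under the map $(s,\delta)\mapsto\delta(s)$.
\end{enumerate}

\begin{theorem}[{Hepworth \cite[Theorem 1]{Hepworth}}]\label{MainTheorem}
The graded rings $\HH_\ast(LG)$ and $H_\ast(\Omega G)\otimes\HH_\ast(G)$ are isomorphic, by an isomorphism under which
\begin{equation}\label{DeltaEquation}
\Delta(a\otimes x)=\sum a_{(1)}\otimes\sigma(a_{(2)})x.
\end{equation}
\end{theorem}

The isomorphism comes from the splitting $LG\cong\Omega G\times G$. That it preserves products is a formal matter. This was stated in \cite{Tamanoi}, deduced from work of Gruher and Salvatore in \cite[proof of Theorem 10]{MenichiSpheres}, and checked directly in \cite{Hepworth}. We include a condensed form of the direct check and claim no novelty for it.

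The simplification concerns equation \eqref{DeltaEquation}. The two earlier proofs known to us, \cite[\S4.3]{Hepworth} and \cite[\S\S3--4]{MenichiMorphism}, follow the same plan. They construct an auxiliary circle action on $\Omega G$, use it to express rotation as a twisted action on $\Omega G\times G$, and factor the twisted action through
\[S^1\times\Omega G\times S^1\times\Omega G\times G.\]
They then expand the coproduct of $[S^1]\times a$ into two sums and follow each sum through the factorisation.

None of these steps is needed. The two sides of \eqref{DeltaEquation} come from two ways of moving a based loop $\delta$ as $s$ runs around the circle:
\[\text{\emph{rotation}}\quad t\mapsto\delta(t+s),\qquad\qquad \text{\emph{translation}}\quad t\mapsto\delta(t)\delta(s).\]
These would be equal if $\delta$ were a homomorphism. For arbitrary $\delta$ they still agree when $s=0$ and when $t=0$. By the homotopy lifting property, this alone forces them to have the same effect in homology modulo classes from $\Omega G$, and the ambiguity disappears because it has odd degree. Apart from elementary algebraic topology we use only Bott's theorem, which is also used in both earlier proofs and is already part of the set-up of the statement.

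Section~\ref{RotationSection} contains the lifting argument, which applies to any pointed space. Section~\ref{ProofSection} recalls the two products and proves Theorem~\ref{MainTheorem}.

\section{Rotation of based loops}\label{RotationSection}

Put $S^1=\R/\Z$ and $I=[0,1]$. For a pointed space $X$, the evaluation $\ev\colon LX\to X$, $\ell\mapsto\ell(0)$, is a Hurewicz fibration \cite[\S2.8]{Spanier}; in our application it is simply a product projection. Let $j\colon\Omega X\to LX$ be the inclusion of the fibre. Rotation and the BV-operator are defined by
\[\rho\colon S^1\times LX\to LX,\qquad\rho(s,\ell)(t)=\ell(t+s),\qquad\Delta(z)=\rho_\ast([S^1]\times z).\]

\begin{lemma}\label{LiftingLemma}
Let $f\colon S^1\times\Omega X\to LX$ be any continuous map such that
\begin{equation}\label{AxesEquation}
f(0,\delta)=\delta\qquad\text{and}\qquad f(s,\delta)(0)=\delta(s).
\end{equation}
If $a\in H_n(\Omega X)$ and $H_{n+1}(\Omega X)=0$, then $\Delta(j_\ast a)=f_\ast([S^1]\times a)$.
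\end{lemma}

\begin{proof}
The restriction of $\rho$ to based loops also satisfies \eqref{AxesEquation}. Letting $s$ range over $I$, we may therefore view $f$ and $\rho$ as lifts through $\ev$ of the homotopy $(s,\delta)\mapsto\delta(s)$, with the same initial value. Two such lifts are homotopic through lifts. Indeed, the formulas
\[F(0,s,\delta)=f(s,\delta),\qquad F(1,s,\delta)=\rho(s,\delta),\qquad F(r,0,\delta)=\delta\]
lift $(r,s,\delta)\mapsto\delta(s)$ for $(r,s)$ on three sides of the square $I^2$, and the homotopy lifting property extends this lift to $I^2\times\Omega X$.

Since $\delta(0)=\delta(1)$ is the basepoint, $F$ is a homotopy of maps of pairs
\[(I,\partial I)\times\Omega X\to(LX,\Omega X).\]
Evaluating its ends on $[I]\times a$ shows that $f_\ast([S^1]\times a)$ and $\Delta(j_\ast a)$ have the same image in $H_{n+1}(LX,\Omega X)$. Their difference therefore comes from $H_{n+1}(\Omega X)=0$.
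\end{proof}

The uniqueness of lifts used here is classical. The second identity in \eqref{AxesEquation}, for rotation, was used by Menichi \cite[Lemma 11]{MenichiSpheres} to compute $\ev_\ast\Delta(j_\ast a)$ for spherical $a$. The point of Lemma~\ref{LiftingLemma} is that the two identities together determine $\Delta(j_\ast a)$ itself.

\section{Proof of Theorem~\ref{MainTheorem}}\label{ProofSection}

Under pointwise multiplication $LG$ is a topological group, with subgroups $\Omega G$ and $G$, the latter consisting of the constant loops. We denote the Pontrjagin product of $H_\ast(LG)$ by juxtaposition and omit the two inclusions from the notation. Multiplication
\[\Omega G\times G\to LG,\qquad(\delta,g)\mapsto\delta g\]
is a homeomorphism, with inverse $\ell\mapsto(\ell\,\ell(0)^{-1},\ell(0))$. Combining it with the cross product gives an isomorphism of graded $R$-modules
\[\Phi\colon H_\ast(\Omega G)\otimes\HH_\ast(G)\to\HH_\ast(LG),\qquad\Phi(a\otimes x)=ax.\]
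We show that $\Phi$ has the two properties asserted in the theorem.

\subsection{The intersection product and the loop product.}\label{DefinitionsSubsection}

We use the definitions of Cohen and Jones \cite{CohenJones}, written in relative homology, with the signs of \cite{Hepworth}. Let $M$ be a closed oriented $m$-manifold, let $N$ be a tubular neighbourhood of the diagonal $M\subset M\times M$, and let $u\in H^m(N,N\setminus M)$ be the Thom class. For a fibre bundle $\pi\colon E\to M\times M$, with restrictions $E_N$ and $E_M$, let $D^!$ be the composite
\begin{multline*}
H_\ast(E)\to H_\ast(E,E\setminus E_M)\cong H_\ast(E_N,E_N\setminus E_M)\\
\xrightarrow{\ \pi^\ast u\,\cap\ }H_{\ast-m}(E_N)\cong H_{\ast-m}(E_M).
\end{multline*}
This is the Pontrjagin-Thom collapse followed by the Thom isomorphism. The intersection product and the loop product are, respectively,
\[x\cdot y=(-1)^{m|y|+m}D^!(x\times y),\qquad z\cdot w=(-1)^{m|w|+m}\gamma_\ast D^!(z\times w).\]
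In the first formula $\pi$ is the identity. In the second $\pi=\ev\times\ev$, and $\gamma$ concatenates two loops with a common basepoint. The degrees $|y|$ and $|w|$ are taken in $\HH_\ast$.

\subsection{Proof that $\Phi$ preserves products.}

For a trivial bundle $E=Y\times M\times M$ we have $\pi^\ast u=1\times u$. Each map in the definition of $D^!$ then commutes with taking the cross product with a class $c\in H_\ast(Y)$ of even degree, so that $D^!(c\times v)=c\times D^!(v)$.

The splitting of $LG$ identifies $LG\times LG$ with the trivial bundle over $G\times G$ with fibre $Y=\Omega G\times\Omega G$. For $a,b\in H_\ast(\Omega G)$ and $x,y\in\HH_\ast(G)$ it takes $ax\times by$ to $(a\times b)\times(x\times y)$, since $b$ has even degree. Also $\gamma(\delta g,\delta'g)=\gamma(\delta,\delta')g$. Hence
\[\gamma_\ast D^!(ax\times by)=(a\ast b)\,D^!(x\times y).\]
As $|by|\equiv|y|$ modulo $2$, this says that $\Phi(a\otimes x)\cdot\Phi(b\otimes y)=\Phi\big((a\ast b)\otimes(x\cdot y)\big)$.\qed

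\subsection{Proof of equation \eqref{DeltaEquation}.}

The translation $f(s,\delta)(t)=\delta(t)\delta(s)$ satisfies \eqref{AxesEquation}. It is obtained by setting $\delta'=\delta$ in the map $(s,\delta,\delta')\mapsto\delta\,\delta'(s)$, which sends $[S^1]\times b\times b'$ to $b\,\sigma(b')$, with no sign because $b$ has even degree. Since $H_\ast(\Omega G)$ vanishes in odd degrees, Lemma~\ref{LiftingLemma} gives
\begin{equation}\label{BasedEquation}
\Delta(a)=f_\ast([S^1]\times a)=\sum a_{(1)}\sigma(a_{(2)})
\end{equation}
in $H_\ast(LG)$, for every $a\in H_\ast(\Omega G)$. Finally $\rho(s,\ell g)=\rho(s,\ell)g$ for constant loops $g$, and so
\[\Delta(ax)=\Delta(a)x=\sum a_{(1)}\big(\sigma(a_{(2)})x\big)=\Phi\Big(\sum a_{(1)}\otimes\sigma(a_{(2)})x\Big).\]
This is \eqref{DeltaEquation}, and Theorem~\ref{MainTheorem} is proved.\qed

\begin{remark}
The idea of studying $\Delta$ in the Pontrjagin ring $H_\ast(LG)$ is due to Tamanoi \cite{Tamanoi}, who showed that it is a derivation there; the identity $\Delta(ax)=\Delta(a)x$ is an elementary special case. The use of parity to dispose of an odd class in $H_\ast(\Omega G)$ comes from \cite{Hepworth}. There the class is produced by the auxiliary action, which sends $\delta$ to $t\mapsto\delta(t+s)\delta(s)^{-1}$, whereas here it never has to be identified. Accordingly, the only property of the multiplication of $G$ used in deducing \eqref{BasedEquation} from Bott's theorem is that it has a two-sided unit.
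\end{remark}

\end{document}
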